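# The Nishimori point of the two-dimensional random-bond Ising model is not percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Nishimori point of the square-lattice random-bond Ising model has critical exponents close to those of percolation, and the two universality classes have so far been told apart numerically. We separate them by a proof. The observables are the domain-wall free energies of large polygons in a fixed sample, and the correlations between their sides. We show the following:

(1) For every bond distribution, frustrated or not, and every positive temperature, these correlations do not converge to the crossing indicators of critical percolation. This covers the Nishimori points of the $\pm J$, Gaussian and diluted models.

(2) Any scaling limit of the correlations lies at total variation distance at least $\delta$ from percolation, where $\delta>0$ depends neither on the distribution nor on the temperature.

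(3) At a zero-temperature fixed point with a positive stiffness exponent, every level set of the rescaled domain-wall energies also lies at distance at least $\delta$ from percolation.

The proof uses no correlation inequality for the spin model and no rate of convergence.

## 1 Introduction

Quenched disorder produces critical points with no counterpart in pure systems, and few exact statements about them are available. A standard example is the Nishimori point of the random-bond Ising model (RBIM), where the Nishimori line [1] meets the boundary of the ferromagnetic phase [2]. It also gives the optimal error threshold of the toric code [3].

The early estimates of its exponents agreed with percolation [4]. Transfer-matrix work then pointed to a different class [5, 6]. Picco, Honecker and Pujol [7] compared $\pm J$, Gaussian and diluted couplings, and concluded that the Nishimori point, the zero-temperature fixed point and percolation are mutually distinct. One of their tests was that all moments of a spin correlation coincide in percolation, while on the Nishimori line they need only coincide in pairs. Later simulations have refined this picture [8, 9, 10]. Table 1 collects some of the published values.

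| Method | $\nu$ | $\eta_1$ | $\eta_3$ | Ref. |
|---|---|---|---|---|
| Percolation | $4/3$ | $5/24$ | $5/24$ | |
| Series, $\pm J$ | 1.32(8) | | | [4] |
| Fermionic transfer matrix, $\pm J$ | 1.50(3) | | | [6] |
| Transfer matrix, $\pm J$ | 1.48(3) | 0.1848(3) | 0.2552(9) | [7] |
| Transfer matrix, Gaussian | 1.52(3) | 0.1818(2) | 0.2559(2) | [7] |
| Monte Carlo, $\pm J$ | 1/0.655(15) | | | [8] |

*Table 1: Exponents of percolation and published estimates at the Nishimori point.*

To our knowledge the distinction has not been proved. Rigorous work has addressed other questions, such as bounds on the location of the transition [11] and re-entrance on decorated lattices [12].

There is a well-known heuristic reason to expect the distinction. A critical percolation cluster is held together by singly connected bonds, and these break at any positive temperature [13] (see also [4]). This argument assumes that the percolating objects are the microscopic bonds. It does not exclude that percolation emerges only under coarse graining, with effective bonds that become ever stronger or ever weaker. In a frustrated model one also lacks the monotonicity that would let one follow such bonds down to the lattice scale.

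In this paper we exclude that scenario. We show that if any local observables of independent variables stay close to percolation crossings at all large sizes, then a *bounded* change of the variables decides the crossing of an arbitrarily large square, with probability bounded below. A bounded change of the couplings moves a domain-wall free energy by a bounded amount. It therefore cannot turn a decoupled sample into a rigid one.

The percolation input is due to others: Kesten's separation of arms [14, 15], the four-arm bound [16], and the factorization theorem of Schramm and Smirnov [17]. Microscopic pivotal points have been related to macroscopic crossings for percolation itself [18], and recently for Voronoi percolation without a rate of convergence [19]. Those models are monotone. The new step here is an induction on pairs of samples that needs no monotonicity and accumulates no error.

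Section 2 fixes the notation. Sections 3–5 prove the statement on bounded changes, and Sections 6–8 apply it to the RBIM.

## 2 Some definitions

The couplings $J_e$ on the edges of $\mathbb Z^2$ are independent, with an arbitrary common law on $\mathbb R$. We write $\mathbb P$ for their joint law and $[\cdots]$ for the disorder average. The energy is $-\sum_{\langle i,j\rangle}J_{ij}\sigma_i\sigma_j$, with $\sigma_i=\pm1$. In this normalization the Nishimori condition on the bond distribution is $P(-J)=e^{-2J/T}P(J)$.

**Quads.** A *quad* $Q$ is a closed simple polygon with axis-parallel sides and two disjoint marked boundary arcs, all corners and arc endpoints having dyadic rational coordinates. For a rectangle the marked arcs are always the left and right sides. A *lattice quad* is one for which these coordinates are integers. Sizes $n$ are powers of 2, so $nQ$ is a lattice quad for large $n$. We will often use

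$$S=[-2,2]^2,\qquad H=[-5,5]\times[-1,1],\qquad V=[-1,1]\times[-5,5].$$

**Observables.** For a lattice quad $R$, keep only the edges contained in $R$. Fix the spins to $+1$ on the first marked arc and to $\pm1$ on the second, and call the partition functions $Z_\pm$. The domain-wall free energy and the correlation between the arcs are

$$d(R)=T\ln\frac{Z_+}{Z_-},\qquad m(R)=\frac{Z_+-Z_-}{Z_++Z_-}=\tanh\frac{d(R)}{2T}. \tag{2.1}$$

Thus $m(R)$ is the spin-spin correlation of the two vertices obtained by merging each arc. At $T=0$ both quantities are defined as limits, and $d$ is a difference of ground-state energies.

When the couplings change from $J$ to $J'$, each of the two free energies changes by at most $\sum_e|J_e-J'_e|$. Hence, for all $T\ge0$,

$$|d(R;J)-d(R;J')|\le 2\sum_e|J_e-J'_e|. \tag{2.2}$$

**Percolation.** By percolation we mean critical bond percolation on the square lattice or critical site percolation on the triangular lattice. As in [17], it is drawn as a colouring of the plane by small open and closed tiles. Let $\chi(Q)=1$ if an open path in $Q$ joins the marked arcs, and $\chi(Q)=0$ otherwise. In the second case a closed path joins the two other arcs.

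A *percolation limit* is a limit of the joint law of all the $\chi(Q)$ along a sequence of meshes tending to zero. These limits form a compact set $\mathfrak P$ of laws on a countable product of copies of $\{0,1\}$.

At the percolation point of the diluted ferromagnet ($J=0$ or $1$ with equal probabilities, $T=0$), $m(R)$ is the indicator that the arcs are connected. We say that an RBIM is *in the percolation class* if its variables $|m(nQ)|$ converge jointly in law to a percolation limit as $n\to\infty$.

**Crossing rules.** A *crossing rule* assigns to each lattice quad $R$ a measurable function $F(R)\in\{0,1\}$ of the couplings in $R$, covariantly under lattice translations. Nothing else is required. Our example will be

$$F(R)=\mathbf 1\{|d(R)|>t(R)\}, \tag{2.3}$$

with deterministic, translation-invariant thresholds $t(R)$.

Let $\mathcal Q$ be a finite set of quads. We call $F$ *$(\mathcal Q,\delta)$-close at size $n$* if the law of $(F(nQ))_{Q\in\mathcal Q}$ is within total variation distance $\delta$ of the corresponding marginal of some $\mu\in\mathfrak P$. The limit $\mu$ may depend on $n$.

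## 3 Percolation estimates

This section concerns percolation only. Its probability is denoted by $\mathbf P$, and the mesh is taken sufficiently fine.

### 3.1 Known results

**(P1) Box crossing and positive association** [20, 15]. There is $\kappa\in(0,1)$ such that a rectangle of aspect ratio at most 10 is crossed in a given direction, by a path of a given colour, with probability at least $\kappa$. Increasing events are positively correlated.

We use the second property in the following standard form. Let $U^+,U^-$ be disjoint sets of tiles. Let $G^+$ be an increasing event not depending on $U^-$, and $G^-$ a decreasing event not depending on $U^+$. Let $E^+$ be increasing and determined by $U^+$, and $E^-$ decreasing and determined by $U^-$. Then

$$\mathbf P(G^+\cap G^-\cap E^+\cap E^-)\ge \mathbf P(G^+\cap G^-)\,\mathbf P(E^+)\,\mathbf P(E^-). \tag{3.1}$$

To see this, condition on all the other tiles and use positive association separately in $U^+$ and in $U^-$.

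**(P2) Four separated arms.** For $K\ge32$, take the annulus $\{6\le|z|_\infty\le K/2\}$ together with the two corridors

$$[3,6]\times[-1,1],\qquad [K/2,K]\times[-K/4,K/4].$$

A *right arm* is a path in this union from abscissa $3$ in the first corridor to abscissa $K$ in the second. Left, upper and lower arms are defined by rotation. Let $G^+$ be the event that there are open right and left arms, and $G^-$ the event that there are closed upper and lower arms. There are $c\in(0,1)$ and $\eta\in(0,2)$, independent of $K$ and of the centre of the annulus, such that

$$\mathbf P(G^+\cap G^-)\ge \pi_K:=cK^{-2+\eta}. \tag{3.2}$$

Without the corridors this is the lower bound on the alternating four-arm probability [16, Section 2.2], valid for both lattices. Prescribing the landing zones and extending the arms through the corridors costs only a constant factor, by the separation theorem [14], [15, Theorem 11 and Proposition 12].

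**(P3) Factorization** [17, Theorem 1.19]. Let $\alpha$ be a finite union of paths of finite length with finitely many double points. Under any $\mu\in\mathfrak P$, every $\chi(Q)$ is almost surely a measurable function of the indicators of the quads disjoint from $\alpha$.

Our countable family of quads suffices here. Crossing events of any dense family generate the whole $\sigma$-field, and each crossing event is a continuity set of the limit [17, Sections 1 and 5]. Consequently $\chi(Q)$ can be predicted, with arbitrarily small error probability, from finitely many of our quads disjoint from $\alpha$.

### 3.2 Extension by one scale

Let $K\ge32$ be a power of 2, and put

$$\Lambda=\{x\in8\mathbb Z^2:\ |x|_\infty\le K/4\},\qquad M=|\Lambda|\ge K^2/256.$$

The squares $x+S$, $x\in\Lambda$, are disjoint and lie in the interior of $KS$. Each $x\in\Lambda$ splits the plane into three regions:

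- the *inner* region $x+S$;
- the *middle* region $KS\setminus(x+S)$;
- the *outer* region, the complement of $KS$.

A tile is assigned to the region containing its centre. For an inner configuration $\omega$ and a middle configuration $\zeta$, define

$$\begin{aligned}
a(\omega)&=\mathbf P(\chi(x+H)=1\mid\omega), & a^+(\omega,\zeta)&=\mathbf P(\chi(KH)=1\mid\omega,\zeta),\\
b(\omega)&=\mathbf P(\chi(x+V)=0\mid\omega), & b^+(\omega,\zeta)&=\mathbf P(\chi(KV)=0\mid\omega,\zeta).
\end{aligned} \tag{3.3}$$

So $a$ measures how readily an open horizontal crossing of the square extends beyond it. The quantity $b$ does the same for a closed vertical crossing, and $a^+,b^+$ are their analogues one scale higher. Set

$$\theta=\kappa^8/4,\qquad \gamma=\kappa^{12}\theta^2\pi_K/8 .$$

**Lemma 1.** *Let $\omega,\omega'$ be any two inner configurations with $b(\omega)\ge\theta/2$ and $a(\omega')\ge\theta/2$. Then, with probability at least $\gamma$ over a single middle configuration $\zeta$,*

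$$b^+(\omega,\zeta)\ge2\theta\quad\text{and}\quad a^+(\omega',\zeta)\ge2\theta .$$

*Proof.* Take the events $G^\pm$ of (P2), centred at $x=(x_1,x_2)$. Introduce the long rectangle

$$[x_1+3K/4,\,5K]\times[x_2-K/4,\,x_2+K/4],$$

and the analogous rectangles reaching the left side of $KH$ and the top and bottom of $KV$. Their aspect ratios are at most 9.

Let $U^+$ consist of the non-inner tiles that meet $x+H$ or one of the two horizontal long rectangles. Define $U^-$ in the same way from $x+V$ and the vertical ones. These sets are disjoint, and $G^\pm$ does not depend on $U^\mp$.

Let $E^+$ be the event that

- $\omega'$, completed by $\zeta$, has an open horizontal crossing of $x+H$, and
- both squares $x\pm([3,5]\times[-1,1])$ have open vertical crossings.

Let $E^-$ be the rotated event, with closed paths and with $\omega$ in place of $\omega'$. Then $E^\pm$ is monotone and determined by $U^\pm$, and $\mathbf P(E^\pm)\ge\kappa^2\theta/2$ by (P1). The event $\Gamma=G^+\cap G^-\cap E^+\cap E^-$ depends only on $\zeta$, and (3.1) gives

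$$\mathbf P(\Gamma)\ge\kappa^4\theta^2\pi_K/4 . \tag{3.4}$$

Next let $L^+$ be the event that

- both horizontal long rectangles have open horizontal crossings, and
- both rectangles $x\pm([3K/4,K]\times[-K/4,K/4])$ have open vertical crossings.

Let $L^-$ be its rotated, closed analogue. Then $\mathbf P(L^\pm)\ge\kappa^4$. Applying (3.1) with $G^\pm\cap E^\pm$ in the role of $G^\pm$ gives

$$\mathbf P(\Gamma\cap L^+\cap L^-)\ge\kappa^8\,\mathbf P(\Gamma). \tag{3.5}$$

On $\Gamma\cap L^+$, the vertical crossings join the crossing of $x+H$ to the two open arms, and join these arms to the crossings of the long rectangles. All these paths lie in $KH$. Hence $\chi(KH)=1$ when the inner configuration is $\omega'$. In the same way, on $\Gamma\cap L^-$ we have $\chi(KV)=0$ when the inner configuration is $\omega$.

Put $u(\zeta)=\mathbf P(L^+\cap L^-\mid\zeta)$. On $\Gamma$, both $a^+(\omega',\zeta)$ and $b^+(\omega,\zeta)$ are therefore at least $u(\zeta)$. Since $u\le1$, (3.5) implies

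$$\mathbf P\big(\Gamma\cap\{u\ge\kappa^8/2\}\big)\ge\tfrac12\kappa^8\,\mathbf P(\Gamma).$$

By (3.4) the right side is at least $\gamma$, and $\kappa^8/2=2\theta$. ∎

By (3.2), $M\gamma$ is at least a constant times $K^\eta$. We now fix $K$, and then two further constants, by

$$M\gamma\ge2,\qquad w=\frac{\gamma}{8M},\qquad \varepsilon=\frac{\gamma w\theta}{64}. \tag{3.6}$$

All of these depend on percolation alone.

## 4 Comparison with percolation

We now transfer Lemma 1 to a crossing rule. At size $n$, an edge is called inner if it is contained in $n(x+S)$. It is called middle if it is any other edge contained in $nKS$, and outer otherwise.

**Lemma 2.** *There are a finite set of quads $\mathcal Q\supset\{S,H,V\}$ and a number $\delta\in(0,\varepsilon]$ with the following property. If a crossing rule $F$ is $(\mathcal Q,\delta)$-close at size $n$, then for each $x\in\Lambda$ the couplings $J$ can be realized jointly with a percolation configuration of arbitrarily fine mesh so that:*

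*(a) the joint configurations in the three regions are independent;*

*(b) with probability at least $1-\varepsilon$, $F(nQ)=\chi(Q)$ for all four quads $Q=x+H,\ x+V,\ KH,\ KV$.*

*Proof.* Fix $\mu\in\mathfrak P$ and $x\in\Lambda$, and apply (P3) with $\alpha=\partial(x+S)\cup\partial(KS)$. We obtain finitely many quads, each in the interior of one region, and a function of their indicators that predicts the four indicators in (b) with error probability at most $\varepsilon/4$ under $\mu$. Let $\mathcal Q_\mu$ contain all these quads and the four quads of (b), for every $x\in\Lambda$.

Suppose that the law of $F$ at size $n$ is within $\varepsilon/16$ of $\mu$ on $\mathcal Q_\mu$. Choose a fine mesh, along the sequence defining $\mu$, at which the same is true of percolation.

In each region the two vectors of indicators have laws within $\varepsilon/8$ of each other. We couple them so that they differ with probability at most $\varepsilon/8$, and then sample the two underlying configurations conditionally on these vectors. Doing this independently in the three regions gives (a).

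In each of the two systems the prediction fails with probability at most $\varepsilon/4+\varepsilon/16$. So (b) fails with probability at most $3\varepsilon/8+2(\varepsilon/4+\varepsilon/16)=\varepsilon$.

It remains to remove the dependence on $\mu$. The laws at distance less than $\varepsilon/32$ from $\mu$ on $\mathcal Q_\mu$ form an open neighbourhood of $\mu$. Finitely many such neighbourhoods cover $\mathfrak P$. Take for $\mathcal Q$ the union of the corresponding sets $\mathcal Q_\mu$ and $\{S,H,V\}$, and take $\delta=\varepsilon/32$. ∎

From now on $\mathcal Q$ and $\delta$ are those of Lemma 2, and "close" means $(\mathcal Q,\delta)$-close. For a configuration $J$ of the couplings in $nS$, define

$$a_n(J)=\mathbb P(F(nH)=1\mid J),\qquad b_n(J)=\mathbb P(F(nV)=0\mid J).$$

By translation covariance, the analogues for $F$ of the four quantities (3.3) are $a_n,b_n$ evaluated in the inner square, and $a_{Kn},b_{Kn}$.

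Because of (a), the difference between each of these and its percolation counterpart is a conditional expectation of $\pm(F(nQ)-\chi(Q))$. The conditioning is on the joint configuration in the inner region, or in the inner and middle regions. By (b), each difference has mean absolute value at most $\varepsilon$.

Call a joint configuration of the inner and middle regions *bad* if one of the four differences exceeds $\theta/2$ in absolute value. Markov's inequality gives

$$\operatorname{Prob}(\text{bad})\le 8\varepsilon/\theta . \tag{4.1}$$

## 5 Pivotal couplings

The object that we carry from one size to the next is a measure on pairs of samples.

**Definition.** A *pair measure of size $n$ and cost $D$* is a measure $\nu$ of total mass $w$ on pairs $(J,J')$ of configurations in $nS$ such that:

(i) its two marginals satisfy $\nu_1+\nu_2\le\mathbb P$;

(ii) $b_n(J)\ge\theta$ and $a_n(J')\ge\theta$, $\nu$-almost everywhere;

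(iii) $\sum_e|J_e-J'_e|\le D$, $\nu$-almost everywhere.

Condition (i) is the essential one. It ensures that an event of small probability stays small for both members of the pair, however the pair was constructed.

**Lemma 3.** *If $F$ is close at size $n$ and there is a pair measure $\nu$ of size $n$ and cost $D$, then there is one of size $Kn$ with the same cost $D$.*

*Proof. Step 1: one position.* Fix $x\in\Lambda$. Place a pair $(J,J')$ drawn from $\nu$ in the inner square, and complete both members by the same independent middle configuration $\xi$ of law $\mathbb P$. Call the completed pair *successful* if

$$b_{Kn}(J,\xi)\ge\theta\quad\text{and}\quad a_{Kn}(J',\xi)\ge\theta .$$

We claim that the successful pairs have mass at least $3\gamma w/4$.

Use the conditional laws of the joint realization in Lemma 2 to draw percolation configurations, independently: $\omega$ given $J$, $\omega'$ given $J'$, and $\zeta$ given $\xi$. Then $\zeta$ is a percolation sample independent of $(\omega,\omega')$.

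By (i), the measures of $(J,\omega,\xi,\zeta)$ and of $(J',\omega',\xi,\zeta)$ add up to at most the law of that joint realization. By (4.1), the set $\mathcal B$ on which at least one of the two is bad has mass at most $8\varepsilon/\theta$.

Outside $\mathcal B$, (ii) gives $b(\omega)\ge\theta/2$ and $a(\omega')\ge\theta/2$. These two inequalities therefore hold on a set of mass at least $w-8\varepsilon/\theta$. By Lemma 1, the inequalities $b^+(\omega,\zeta)\ge2\theta$ and $a^+(\omega',\zeta)\ge2\theta$ hold on a set of mass at least $\gamma(w-8\varepsilon/\theta)$. Outside $\mathcal B$ they imply success. The successful mass is thus at least

$$\gamma w-16\varepsilon/\theta=3\gamma w/4 .$$

*Step 2: all positions.* Let $g=d(\nu_1+\nu_2)/d\mathbb P$. Then $0\le g\le1$ and $[g]=2w$. For a configuration in $nKS$, let $g_y$ be the value of $g$ on the translated square $n(y+S)$, $y\in\Lambda$.

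Define $\nu^x$ by restricting the measure of Step 1 to the successful pairs and multiplying it by

$$\prod_{y\in\Lambda\setminus\{x\}}(1-g_y).$$

This factor depends only on $\xi$, and it is at least $1-\sum_{y\ne x}g_y$. It therefore removes a mass of at most $w\cdot 2wM=\gamma w/4$. So each $\nu^x$ has mass at least $\gamma w/2$, and $\nu^+=\sum_x\nu^x$ has mass at least $M\gamma w/2\ge w$.

The sum of the two marginals of $\nu^+$ has a density with respect to $\mathbb P$ that is at most

$$\sum_{x\in\Lambda}g_x\prod_{y\ne x}(1-g_y)\le1 .$$

Indeed, the left side is the probability that exactly one of $M$ independent coins, with biases $g_y$, shows heads. This proves (i). Property (ii) is the definition of success. Property (iii) holds because the two members received the same completion. Finally we multiply $\nu^+$ by a constant at most 1 to make its mass exactly $w$. ∎

The gain from the $M$ positions restores the full mass at every step. This is why the errors of the comparison need not be summable over the sizes.

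**Theorem 1.** *Suppose that a crossing rule $F$ is close at every size $n\ge n_0$. There is $D<\infty$, depending only on $n_0$ and the bond distribution, such that the following holds for every $n\ge n_0$. There is a measure on pairs $(J,J')$, of mass at least $w/2$ and with both marginals at most $\mathbb P$, under which*

$$F(nS;J)=0,\qquad F(nS;J')=1,\qquad \sum_e|J_e-J'_e|\le D .$$

*Proof.* Choose $D$ so that

$$\mathbb P\Big(\sum_{e\subset Kn_0S}|J_e|>D/2\Big)\le\kappa/8 .$$

Write $n=K^jn_1$ with $n_0\le n_1<Kn_0$. We first construct a pair measure of size $n_1$.

By (P1) and closeness, $[a_{n_1}]\ge\kappa-\delta\ge3\kappa/4$. Since $\theta\le\kappa/4$, it follows that $\mathbb P(a_{n_1}\ge\theta)\ge\kappa/2$. The same holds for $b_{n_1}$. The measure

$$\frac\kappa4\;\mathbb P(\,\cdot\mid b_{n_1}\ge\theta)\otimes\mathbb P(\,\cdot\mid a_{n_1}\ge\theta)$$

therefore satisfies (i) and (ii).

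Under either conditional law, $\sum_e|J_e|>D/2$ has probability at most $1/4$. Restricting to the pairs that satisfy (iii) thus leaves a mass of at least $\kappa/8\ge w$. After rescaling we have a pair measure of size $n_1$ and cost $D$. Applying Lemma 3 $j$ times gives a pair measure $\nu$ of size $n$ and cost $D$.

In percolation, $\chi(H)=1$ implies $\chi(S)=1$, and $\chi(S)=1$ implies $\chi(V)=1$. Since $F(nS)$ is determined by the couplings in $nS$, closeness gives

$$\theta\,\mathbb P\big(a_n\ge\theta,\ F(nS)=0\big)\le\mathbb P\big(F(nH)=1,\ F(nS)=0\big)\le\delta,$$

$$\theta\,\mathbb P\big(b_n\ge\theta,\ F(nS)=1\big)\le\mathbb P\big(F(nV)=0,\ F(nS)=1\big)\le\delta .$$

By (i) and (ii), the pairs with $F(nS;J)=0$ and $F(nS;J')=1$ have $\nu$-mass at least $w-2\delta/\theta\ge w/2$. We restrict $\nu$ to these pairs. ∎

## 6 Domain-wall free energy

Up to this point the Ising model has played no role. It enters through the bound (2.2).

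**Theorem 2.** *Take any bond distribution, any $T\ge0$ and any thresholds $t$. If the rule (2.3) is close at all large sizes, then there is $C<\infty$ such that for all large $n$, with $t_n=t(nS)$,*

$$\mathbb P\big(t_n-C<|d(nS)|\le t_n\big)\ge\frac w2,\qquad \mathbb P\big(t_n<|d(nS)|\le t_n+C\big)\ge\frac w2 .$$

*Proof.* For the pairs of Theorem 1 we have $|d(nS;J)|\le t_n<|d(nS;J')|$. By (2.2) these two numbers differ by at most $C=2D$. Hence $J$ belongs to the first event and $J'$ to the second. Both marginals are at most $\mathbb P$ and have mass at least $w/2$. ∎

So no growing gap in the domain-wall free energy can separate the crossed from the uncrossed samples of a percolation pattern.

At the percolation point itself there is no contradiction. There $d(nS)$ is twice the size of the smallest cut between the two sides. Theorem 2 then expresses the familiar fact that a crossing has a bounded cut with positive probability.

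## 7 Spin-spin correlation functions

At positive temperature, $|m|\to1$ requires $|d|\to\infty$. Combining this with Theorem 2 gives our main result.

**Theorem 3.** *Take any bond distribution and any temperature $0<T<\infty$.*

*(a) If for some $s\in(0,1)$ the rule $\mathbf 1\{|m(R)|>s\}$ is close at all large sizes, then*

$$\liminf_{n\to\infty}\Big([m(nS)^2]-[m(nS)^4]\Big)>0 .$$

*(b) The laws of $(|m(nQ)|)_{Q\in\mathcal Q}$ have a subsequential weak limit whose total variation distance from every percolation limit is at least $\delta$.*

*In particular the model is not in the percolation class. If it has a scaling limit, that limit is at distance at least $\delta$ from percolation.*

*Proof.* (a) By (2.1), the rule is (2.3) with $t=2T\operatorname{artanh}s$. Put $s'=\tanh(\operatorname{artanh}s+C/2T)<1$. Theorem 2 gives, for all large $n$,

$$\mathbb P\big(s<|m(nS)|\le s'\big)\ge w/2 . \tag{7.1}$$

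Therefore $[m^2(1-m^2)]\ge \tfrac12 w\,s^2(1-s'^2)$.

(b) Suppose that every subsequential limit $\lambda$ on $[0,1]^{\mathcal Q}$ is at distance less than $\delta$ from some $\mu\in\mathfrak P$. We first show that $F=\mathbf 1\{|m|>1/2\}$ is then close at all large sizes.

If it is not, choose a sequence of sizes at which it is not close. Pass to a subsequence along which the laws of $|m|$ converge to some $\lambda$, and those of $F$ to some $\lambda'$. Then $\lambda'$ is at distance at least $\delta$ from every percolation limit.

Thresholding at $1/2$ maps a whole neighbourhood of each $v\in\{0,1\}^{\mathcal Q}$ to $v$. Hence $\lambda'(\{v\})\ge\lambda(\{v\})$. For the $\mu$ associated with $\lambda$, this gives

$$\|\lambda'-\mu\|_{\rm TV}=1-\sum_v\min\{\lambda'(\{v\}),\mu(\{v\})\}\le\|\lambda-\mu\|_{\rm TV}<\delta,$$

which is a contradiction.

So (7.1) holds with $s=1/2$. Every subsequential limit $\lambda$ then gives mass at least $w/2$ to the closed set on which the coordinate $S$ lies in $[1/2,s']$. Percolation limits give this set no mass. Since $w/2\ge\delta$, this contradicts our supposition. ∎

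The Nishimori points of the $\pm J$ and Gaussian models lie at positive temperature. Theorem 3 therefore applies to them, and their location need not be known.

On the Nishimori line one has $[m]=[m^2]$ and $[m^3]=[m^4]$ [1], whereas in percolation all four moments agree. Part (a) is a rigorous form, for correlations between sides, of the moment test of [5, 7]. Either the pattern of strongly correlated quads already differs from percolation, or $[m]-[m^3]$ stays bounded away from zero.

### 7.1 Dilution

Let $J=0,-1,+1$ with probabilities $q,\ p,\ 1-p-q$. The ferromagnetic part of the Nishimori surface is given by $e^{2/T}=(1-p-q)/p>1$. Its critical line ends at the percolation point $p=0$, $q=1/2$, $T=0$. The crossover along this line was studied numerically in [7, 9].

Every point of the line with $p>0$ has $T>0$. By Theorem 3, none of these points is in the percolation class, however small $p$ may be. The same holds on the entire transition surface at positive temperature, on or off the Nishimori surface. The lower bound $\delta$ on the distance does not deteriorate as the percolation point is approached.

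## 8 The zero-temperature fixed point

At the zero-temperature transition the domain-wall energy is found numerically to grow as $n^y$, with a stiffness exponent $y>0$ [21, 7, 22]. One may ask whether the samples with a large energy form a percolation pattern. At a fixed point with this scaling they cannot.

**Theorem 4.** *Suppose that, for some $y>0$, the variables $(n^{-y}d(nQ))_{Q\in\mathcal Q}$ converge in law to $(X(Q))_{Q\in\mathcal Q}$. For every $\tau\ge0$, the law of*

$$Y_\tau(Q)=\mathbf 1\{|X(Q)|>\tau(\operatorname{diam}Q)^y\},\qquad Q\in\mathcal Q,$$

*is at distance at least $\delta$ from every percolation limit.*

*Proof.* Suppose that the distance is less than $\delta$ for some $\tau$. As $\tau'\downarrow\tau$, $Y_{\tau'}$ converges pointwise to $Y_\tau$. After increasing $\tau$ slightly we may therefore also assume that no $|X(Q)|$ has an atom at $\tau(\operatorname{diam}Q)^y$.

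The rule (2.3) with $t(R)=\tau(\operatorname{diam}R)^y$ then converges in law to $Y_\tau$, so it is close at all large sizes. By Theorem 2, with probability at least $w$ the variable $n^{-y}|d(nS)|$ lies within $Cn^{-y}$ of $\tau(\operatorname{diam}S)^y$. Hence $|X(S)|$ has an atom at that value, which is a contradiction. ∎

The case $\tau=0$ excludes a fixed point at which the rescaled energy is non-zero precisely on percolation crossings.

For Gaussian couplings there is also an elementary distinction, close to an observation in [7]. The two ground-state energies differ almost surely, so $|m|=1$ at $T=0$, unlike in percolation. If such a limit law also arose on the Nishimori line, then $[m]=[m^2]=1$ would force $m=1$, which is the completely ordered law.

## 9 Summary and conclusions

We have proved that the two-dimensional RBIM is not in the percolation class at any positive temperature, for any distribution of independent bonds. For the Nishimori point this turns a central numerical conclusion of [7] into a theorem. It also shows that a neighbourhood of percolation, of a size independent of the model, contains no scaling limit at positive temperature. The only properties of the spin model that were used are the independence of the couplings, locality, translation covariance and the bound (2.2).

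The result has limits. We have not constructed the scaling limit at the Nishimori point or computed its exponents. Theorem 3 separates the laws of the correlations, and does not by itself exclude an accidental equality of individual exponents. It excludes convergence to percolation, but not an approach along a sparse sequence of sizes. The constant $\delta$ is not explicit, because (P3) enters through a compactness argument. Theorem 4 assumes scaling with a positive stiffness exponent, which has been observed but not proved. Finally, the universality of the Nishimori point with respect to the bond distribution still rests on numerical evidence.
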